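\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\PBMO}{PBMO}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{A short proof of the John--Nirenberg inequality for parabolic BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the parabolic John--Nirenberg inequality of Kinnunen, Myyryl\"ainen and Yang, with the integral of the oscillation on the right-hand side and for the full range of parameters.
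The Vitali covering lemma is applied to a single level set, and an induction completes the argument.
Neither a parabolic dyadic lattice nor a differentiation theorem is needed.
The same proof covers parabolic $\BMO$ defined by medians, and a chain along a line segment changes the time lag.
\end{abstract}

\maketitle

\section{Introduction}

John and Nirenberg~\cite{JN} proved that a uniform bound on the mean oscillation of a function forces its distribution function to decay exponentially.
Moser~\cite{Moser} found a time-dependent version of this principle on his way to the parabolic Harnack inequality.
In that version a function is controlled from above only in the upper part of a space-time rectangle, and from below only in the lower part.
Thus the set where an estimate is wanted differs from the set that carries the information needed for it.
Moser's proof was simplified by Fabes and Garofalo~\cite{FG}, and Aimar~\cite{Aimar} extended the result to spaces of homogeneous type.

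The rectangles considered here come from the doubly nonlinear equation
\[
\partial_t(\abs{u}^{p-2}u)-\operatorname{div}(\abs{Du}^{p-2}Du)=0,\qquad 1<p<\infty,
\]
for which time scales as the $p$th power of length.
If $u$ is a positive solution, then $-\log u$ lies in the associated parabolic $\BMO$, see Trudinger~\cite{Trudinger} and Saari~\cite{Saari}.
In this geometry, Kinnunen, Myyryl\"ainen and Yang~\cite[Theorem~3.1]{KMY} obtained a refined John--Nirenberg inequality, in which the integral of the oscillation replaces the measure of the rectangle on the right-hand side.
Their proof has five stages.
It builds a lattice of rectangles, adjusting the number of time subdivisions at each generation to keep the shapes under control.
It runs a stopping time on this lattice at every height.
It makes a second selection, since the lower parts of the stopping rectangles overlap.
It compares the families selected at two heights.
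Finally, it returns to the function by the Lebesgue differentiation theorem.
Parabolic lattices and stopping times also underlie the later work of Myyryl\"ainen and Yang~\cite{MY}, Kong, Yang and Yuan~\cite{KYY}, Kinnunen, Kong, Yang and Yuan~\cite{KKYY} and Lahdelma and V\"ah\"akangas~\cite{LV}, where related estimates are derived from other hypotheses.

Theorem~\ref{thm.main} below contains \cite[Theorem~3.1]{KMY}, and its proof replaces the five stages by one covering lemma and an induction.
The idea is to select rectangles without regard to the direction of time.
We cover the set where the function is large by upper parts of rectangles in which this set has small density.
The density is small in the whole rectangle, so the lower part contains a point where the function is not large, and this one point bounds the constant attached to the rectangle.
Nothing is integrated over the lower parts, and hence they may overlap freely.
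The only outside facts used are the Vitali covering lemma and the outer regularity of the Lebesgue measure.

The ingredients are familiar from other settings.
Induction over all subcubes at once is the scheme of the original proof in~\cite{JN}.
John~\cite{John} and Str\"omberg~\cite{Stromberg} showed that, for the classical $\BMO$, it is enough to control the measure of one level set in each cube.
Covering a set at a critical density is the Calder\'on--Zygmund decomposition of a characteristic function, used in this way by Krylov and Safonov~\cite{KS} and in sparse domination by Lerner~\cite{Lerner}.
Coverings by balls replace dyadic cubes in~\cite{Aimar} and, for example, in Aalto, Berkovits, Kansanen and Yue~\cite{ABKY}.
Our contribution is the arrangement in Lemma~\ref{lem.cover}, which lets the classical induction run in the presence of a time lag.

The proof of the main theorem is complete in Sections~\ref{sec.def} and~\ref{sec.JN}.
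The last two sections are supplements.
Theorem~\ref{thm.lag} recovers the change of the time lag in \cite[Theorem~4.1]{KMY}, and Theorem~\ref{thm.median} treats medians.

\section{Parabolic $\BMO$ and a covering lemma}\label{sec.def}

We fix $1<p<\infty$ and write points of $\mathbb R^{n+1}$ as $z=(x,t)$ with $x\in\mathbb R^n$ and $t\in\mathbb R$.
We use $\abs{E}$ for the Lebesgue measure of $E$, $\fint_E$ for the average over $E$, and $f_\pm=\max\{\pm f,0\}$.
A formula containing $\pm$ stands for two formulas, one with all upper signs and one with all lower signs.
Let $Q(x,L)=\{y\in\mathbb R^n:\norm{y-x}_\infty<L\}$.

\begin{definition}
The parabolic rectangle with center $z=(x,t)$ and radius $L>0$ is
\[
R=R(z,L)=Q(x,L)\times(t-L^p,t+L^p).
\]
Given a time lag $-1<\gamma<1$, we set
\[
R^+(\gamma)=Q(x,L)\times(t+\gamma L^p,t+L^p)
\quad\text{and}\quad
R^-(\gamma)=Q(x,L)\times(t-L^p,t-\gamma L^p).
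\]
For $a>0$ we write $aR=R(z,aL)$.
\end{definition}

The cubes in~\cite{KMY} are closed, which affects neither measures nor inclusions between rectangles.
The letters $P$, $R$ and $S$ always denote parabolic rectangles.
We have $\abs{aR}=a^{n+p}\abs{R}$ and $\abs{R^\pm(\gamma)}=\frac{1-\gamma}{2}\abs{R}$.

\begin{definition}
Let $0\le\gamma<1$ and $0<q<\infty$.
A measurable function $f$ on $R$ is in $\PBMO^+_{\gamma,q}(R)$ if
\[
\norm{f}=\sup_{P\subset R}\,\inf_{c\in\mathbb R}
\biggl(\fint_{P^+(\gamma)}(f-c)_+^q+\fint_{P^-(\gamma)}(f-c)_-^q\biggr)^{1/q}<\infty.
\]
\end{definition}

Since the estimates below involve division by $\norm f$, we assume throughout that $\norm f>0$.
For each $P\subset R$ we fix any number $c_P$ with
\begin{equation}\label{eq.cP}
\fint_{P^\pm(\gamma)}(f-c_P)_\pm^q\le(2\norm f)^q .
\end{equation}
Such numbers exist by the definition of the infimum.
The minimizing constants used in~\cite{KMY} are one possible choice.

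Parabolic rectangles are exactly the open balls of the metric
\[
d((x,t),(x',t'))=\max\{\norm{x-x'}_\infty,\abs{t-t'}^{1/p}\}.
\]
Hence the Vitali covering lemma \cite[Theorem~1.2]{Heinonen} applies to them: \emph{every family of parabolic rectangles with bounded radii has a countable, pairwise disjoint subfamily $\{S_j\}$ such that the rectangles $5S_j$ cover the union of the family.}
Here countable includes finite and empty.

All the geometry we need is in the following lemma.

\begin{lemma}\label{lem.cover}
Let $0\le\gamma<\alpha<1$.
There is a constant $s=s(n,p,\gamma,\alpha)\in(0,2^{-n-2})$ with the following property.
If $P$ is a parabolic rectangle and $G\subset\mathbb R^{n+1}$ is an open set with $\abs G\le s\abs P$, then there are countably many parabolic rectangles $P_j\subset P^+(\gamma)$ such that
\begin{enumerate}[\upshape(i),itemsep=3pt]
\item $G\cap P^+(\alpha)\subset\bigcup_jP_j^+(\alpha)$,
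\item $\abs{G\cap P_j}<\frac12\abs{P_j^-(\gamma)}$ for every $j$,
\item $s\sum_j\abs{P_j}\le\frac12\abs G$.
\end{enumerate}
\end{lemma}

\begin{proof}
By translation we may take $P=Q(0,L)\times(-L^p,L^p)$. Let
\[
\kappa=\frac{10}{1-\alpha},\qquad
\theta=\frac{\alpha-\gamma}{2},\qquad
\varepsilon=\frac{1-\gamma}{2^{n+p+2}},\qquad
s=\varepsilon\Bigl(\frac\theta\kappa\Bigr)^{n+p}.
\]
For $z\in G\cap P^+(\alpha)$, the density $\abs{G\cap R(z,r)}/\abs{R(z,r)}$ is continuous in $r$, equals $1$ for small $r$ because $G$ is open, and tends to $0$ as $r\to\infty$.
Thus there is a largest rectangle $S=R(z,r)$ centered at $z$ with
\[
\abs{G\cap S}\ge\varepsilon\abs S .
\]
From $\varepsilon\abs S\le\abs G\le s\abs P$ we get $\kappa r\le\theta L$.
By the Vitali covering lemma, we can choose pairwise disjoint $S_j=R(z_j,r_j)$ among these rectangles so that the $5S_j$ cover $G\cap P^+(\alpha)$.

Let $l_j=\kappa r_j\le\theta L$ and write $5S_j\cap P^+(\alpha)=D_j\times(a_j,b_j)$.
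The box $D_j\subset Q(0,L)$ has edges of length at most $10r_j\le 2l_j\le 2L$.
Enlarging each edge within $(-L,L)$, we obtain a cube $Q_j$ with edges of length $2l_j$ such that $D_j\subset Q_j\subset Q(0,L)$.
Define
\[
P_j=Q_j\times(b_j-2l_j^p,b_j).
\]
Then $P_j\subset P^+(\gamma)$, since $\alpha L^p<b_j\le L^p$ and $2l_j^p\le2\theta L^p=(\alpha-\gamma)L^p$.

Since $b_j-a_j\le2(5r_j)^p\le(1-\alpha)l_j^p$, we have $5S_j\cap P^+(\alpha)\subset P_j^+(\alpha)$, and (i) follows.
In particular, $P_j$ is a ball of radius $\kappa r_j$ containing $z_j$, so $P_j\subset2\kappa S_j$.
The maximality of $S_j$ gives
\[
\abs{G\cap P_j}<\varepsilon\abs{2\kappa S_j}=2^{n+p}\varepsilon\abs{P_j}=\tfrac12\abs{P_j^-(\gamma)},
\]
which is (ii).
Finally, $s\abs{P_j}=\theta^{n+p}\varepsilon\abs{S_j}\le\frac12\abs{G\cap S_j}$, and summing over the disjoint rectangles $S_j$ gives (iii).
\end{proof}

\section{The parabolic John--Nirenberg inequality}\label{sec.JN}

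We come to the main result.
For $0<q\le1$ and $\lambda\ge\norm f$ we have $e^{-B\lambda/\norm f}\le e^{-B(\lambda/\norm f)^q}$, so it implies \cite[Theorem~3.1]{KMY} as stated there.

\begin{theorem}\label{thm.main}
Let $0\le\gamma<\alpha<1$ and $0<q<\infty$.
There are constants $A,B>0$ and $C\ge1$, depending only on $n,p,q,\gamma,\alpha$, such that
\[
\abs{R^\pm(\alpha)\cap\{(f-c_R)_\pm>\lambda\}}
\le e^{-B\lambda/\norm f}\frac{A}{\norm f^q}\int_{R^\pm(\gamma)}(f-c_R)_\pm^q
\]
whenever $R$ is a parabolic rectangle, $f\in\PBMO^+_{\gamma,q}(R)$ and $\lambda\ge C\norm f$.
\end{theorem}

\begin{proof}
Take $s$ from Lemma~\ref{lem.cover}, and let $C=2s^{-1/q}$ and $M=C\norm f$.
By Chebyshev's inequality and \eqref{eq.cP}, the sets
$E_P^\pm=P^\pm(\gamma)\cap\{(f-c_P)_\pm>M\}$ satisfy
\begin{equation}\label{eq.small}
\abs{E_P^\pm}\le s\abs{P^\pm(\gamma)}\quad\text{for every }P\subset R.
\end{equation}
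We show by induction on $k=0,1,2,\dots$ that
\begin{equation}\label{eq.ind}
\abs{P^+(\alpha)\cap\{f>c_P+(2k+1)M\}}\le2^{-k}\abs{E_P^+}\quad\text{for every }P\subset R.
\end{equation}
The case $k=0$ holds because $P^+(\alpha)\subset P^+(\gamma)$.

Assume \eqref{eq.ind} for some $k$, and fix $P\subset R$.
Let $G\supset E_P^+$ be an open set with $\abs G\le s\abs P$.
Since $\abs{E_P^+}<s\abs P$, such sets exist, and $\abs G$ can be taken arbitrarily close to $\abs{E_P^+}$.
Let $P_j\subset P^+(\gamma)$ be the rectangles given by Lemma~\ref{lem.cover}.
By (ii) and \eqref{eq.small}, each of the sets $G$ and $E_{P_j}^-$ occupies less than half of $P_j^-(\gamma)$.
Choose a point $w\in P_j^-(\gamma)$ outside both.
Then $w\in P_j^-(\gamma)\setminus E_{P_j}^-$ and $w\in P^+(\gamma)\setminus E_P^+$, so that
\[
c_{P_j}-M\le f(w)\le c_P+M .
\]
Thus $c_{P_j}\le c_P+2M$.
The set $P^+(\alpha)\cap\{f>c_P+(2k+3)M\}$ is contained in $G\cap P^+(\alpha)$.
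Using (i), the induction hypothesis, \eqref{eq.small} and (iii), in this order, we obtain
\begin{align*}
\abs{P^+(\alpha)\cap\{f>c_P+(2k+3)M\}}
&\le\sum_j\abs{P_j^+(\alpha)\cap\{f>c_{P_j}+(2k+1)M\}}\\
&\le2^{-k}\sum_j\abs{E_{P_j}^+}
\le2^{-k}s\sum_j\abs{P_j}
\le2^{-k-1}\abs G .
\end{align*}
Letting $\abs G\to\abs{E_P^+}$ completes the induction.

Given $\lambda\ge M$, choose $k\ge0$ with $(2k+1)M\le\lambda<(2k+3)M$.
Then \eqref{eq.ind} gives
\begin{equation}\label{eq.decay}
\abs{P^\pm(\alpha)\cap\{(f-c_P)_\pm>\lambda\}}\le4\cdot2^{-\lambda/(2M)}\abs{E_P^\pm}
\end{equation}
with the upper signs.
The lower signs follow, because $-f(x,-t)$ satisfies \eqref{eq.small} on the reflected rectangles with the constants $-c_P$.
Now take $P=R$ and use Chebyshev's inequality $\abs{E_R^\pm}\le M^{-q}\int_{R^\pm(\gamma)}(f-c_R)_\pm^q$.
This proves the theorem with $A=4C^{-q}$ and $B=(\log2)/(2C)$.
\end{proof}

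\begin{remark}\label{rem.only}
The derivation of \eqref{eq.decay} uses nothing about $f$ beyond measurability and \eqref{eq.small}.
Hence, if \eqref{eq.small} holds for some $M>0$ and some real numbers $c_P$, then
\begin{equation}\label{eq.all}
\abs{P^\pm(\alpha)\cap\{\pm(f-c_P)>\lambda\}}\le4\cdot2^{-\lambda/(2M)}\abs P
\end{equation}
for every $P\subset R$ and every $\lambda\in\mathbb R$.
For $\lambda<M$ this is trivial, as the right-hand side exceeds $\abs P$.
\end{remark}

Taking $P=R$ in \eqref{eq.all} gives the usual form of the inequality, compare \cite[Corollary~3.2]{KMY}.

\begin{corollary}\label{cor.standard}
Let $R$, $f$ and $B$ be as in Theorem~\ref{thm.main}. For every $\lambda>0$,
\[
\abs{R^\pm(\alpha)\cap\{(f-c_R)_\pm>\lambda\}}\le\frac{8}{1-\alpha}\,e^{-B\lambda/\norm f}\abs{R^\pm(\alpha)}.
\]
\end{corollary}

\section{Changing the time lag}

The upper and lower parts in Corollary~\ref{cor.standard} may be enlarged as long as a gap remains between them.
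This is shown by chaining in \cite[Theorem~4.1]{KMY}, see also~\cite{Saari}.
We place the chain along a line segment, as is done in \cite[Lemma~2.2]{KKYY}.

\begin{theorem}\label{thm.lag}
Let $0\le\gamma<1$, $0<q<\infty$ and $\rho,\sigma\in(-1,1)$ with $\rho+\sigma>0$.
There are constants $A,B>0$, depending only on $n,p,q,\gamma,\rho,\sigma$, with the following property.
For every parabolic rectangle $R$ and every $f\in\PBMO^+_{\gamma,q}(R)$ there is $c\in\mathbb R$ such that, for all $\lambda>0$,
\[
\abs{R^+(\rho)\cap\{(f-c)_+>\lambda\}}\le Ae^{-B\lambda/\norm f}\abs{R^+(\rho)}
\]
and
\[
\abs{R^-(\sigma)\cap\{(f-c)_->\lambda\}}\le Ae^{-B\lambda/\norm f}\abs{R^-(\sigma)}.
\]
\end{theorem}

\begin{proof}
By translation and parabolic scaling we may take $R=R(0,1)$.
Let $\alpha=(1+\gamma)/2$, and let $s$ and $M$ be as in the proof of Theorem~\ref{thm.main}.
Put $\eta=(\rho+\sigma)/2$.
Since $p>1$, we can fix $l=l(p,\gamma,\eta)\in(0,1)$ so small that
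\begin{equation}\label{eq.l}
\frac{\eta}{2l^p}-1\ge\max\Bigl\{\frac2l,\frac4{1-\gamma}\Bigr\}.
\end{equation}
In particular, $2l^p\le\eta$.
Write $P_z=R(z,l)$, let $Z$ be the convex set $\{z:P_z\subset R\}$, and put $c_z=c_{P_z}$ for $z\in Z$.

Suppose first that $z=(x,t)$ and $z'=(x',t')$ in $Z$ satisfy
\begin{equation}\label{eq.step}
\norm{x-x'}_\infty\le l
\quad\text{and}\quad
\abs{t-t'-(1+\gamma)l^p}\le\tfrac12(1-\gamma)l^p .
\end{equation}
Then $P_z^-(\gamma)$ is a translate of $P_{z'}^+(\gamma)$ by at most half an edge in each direction, so their intersection makes up at least the fraction $2^{-n-1}>2s$ of each.
By \eqref{eq.small} the intersection contains a point outside $E_{P_z}^-\cup E_{P_{z'}}^+$.
Evaluating $f$ there gives $c_z\le c_{z'}+2M$.

Suppose next that $z,z'\in Z$ satisfy $t-t'\ge\eta$.
Divide the segment from $z$ to $z'$ into
\[
m=\Bigl\lfloor\frac{t-t'}{(1+\gamma)l^p}\Bigr\rfloor
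\]
equal pieces, and note that $\eta/(2l^p)-1\le m\le2l^{-p}$.
Along each piece every spatial coordinate changes by at most $2/m$, and time decreases by $(1+\gamma)l^p$ up to an error of at most $2l^p/m$.
By \eqref{eq.l}, consecutive division points satisfy \eqref{eq.step}. Therefore
\begin{equation}\label{eq.chain}
c_z\le c_{z'}+4l^{-p}M .
\end{equation}

Both $1+\rho$ and $1+\sigma$ exceed $2\eta>2l^p$.
Hence there are finite sets $Z^+,Z^-\subset Z$, independent of $f$, such that the sets $P_z^+(\alpha)$, $z\in Z^+$, cover $R^+(\rho)$ and the sets $P_{z'}^-(\alpha)$, $z'\in Z^-$, cover $R^-(\sigma)$.
After discarding those that miss the set to be covered, we have $t>\rho-l^p$ on $Z^+$ and $t'<-\sigma+l^p$ on $Z^-$, so that $t-t'\ge\eta$.
Let $c=\max_{z\in Z^+}c_z$.
Then $c_z\le c$ on $Z^+$ and, by \eqref{eq.chain}, $c_{z'}\ge c-4l^{-p}M$ on $Z^-$.
Summing \eqref{eq.all} over $Z^+$ at the height $\lambda$, and over $Z^-$ at the height $\lambda-4l^{-p}M$, gives the two inequalities.
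\end{proof}

\section{The inequality for medians}

We finish with the median-type space of \cite[Section~6]{KMY}, which needs no separate argument.

\begin{definition}
Let $0<\tau\le1$ and $0\le\gamma<1$.
For a measurable function $g$ on a set $E$ of finite positive measure, let
\[
m_g^\tau(E)=\inf\{a\in\mathbb R:\abs{E\cap\{g>a\}}<\tau\abs E\}.
\]
For a measurable function $f:R\to[-\infty,\infty]$, let
\[
[f]_{\gamma,\tau}=\sup_{P\subset R}\,\inf_{c\in\mathbb R}
\Bigl(m^\tau_{(f-c)_+}(P^+(\gamma))+m^\tau_{(f-c)_-}(P^-(\gamma))\Bigr).
\]
\end{definition}

The next result corresponds to \cite[Theorems~6.6 and~6.7]{KMY}.
As there, the level $\tau$ has to be small, although the numerical value of the threshold is different.

\begin{theorem}\label{thm.median}
Let $0\le\gamma<\alpha<1$ and $0<\tau\le s$, where $s$ is the constant of Lemma~\ref{lem.cover}.
If $f$ is measurable on $R$ and $0<[f]_{\gamma,\tau}<\infty$, then there is $c_R\in\mathbb R$ such that
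\[
\abs{R^\pm(\alpha)\cap\{(f-c_R)_\pm>\lambda\}}
\le\frac8{1-\alpha}\,2^{-\lambda/(4[f]_{\gamma,\tau})}\abs{R^\pm(\alpha)}
\]
for every $\lambda>0$.
Moreover, the conclusion of Theorem~\ref{thm.lag} holds with $[f]_{\gamma,\tau}$ in place of $\norm f$ and with constants depending only on $n,p,\gamma,\alpha,\rho,\sigma$.
\end{theorem}

\begin{proof}
Let $M=2[f]_{\gamma,\tau}$.
For each $P\subset R$, choose $c_P$ so that the sum of the two medians is less than $M$.
Both medians are nonnegative, so each is less than $M$, and \eqref{eq.small} follows from $\tau\le s$.
The first claim is now \eqref{eq.all} with $P=R$.
The proof of Theorem~\ref{thm.lag} works for any $\alpha\in(\gamma,1)$ and uses only \eqref{eq.small} and \eqref{eq.all}, which gives the second claim.
\end{proof}

\end{document}
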